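\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\title{An Oppenheim theorem for Apollonian packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the curvatures of an irrational, non-Liouville Apollonian circle packing come within any prescribed distance of a set of positive reals of density one. For generic packings we find the optimal exponent of approximation. For generic Soddy sphere packings we show that all gaps between consecutive curvatures tend to zero.
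\end{abstract}

\maketitle

\section{Introduction}

Let $\cP$ be a bounded Apollonian circle packing. When the curvatures in $\cP$ are integers, a central problem is to decide which integers occur \cite{GLMWY}. Bourgain and Fuchs \cite{BF} proved that a positive proportion do. Bourgain and Kontorovich \cite{BK} proved that almost every integer allowed by the congruence obstructions occurs, and by \cite{HKRS} there can be infinitely many exceptions. For integral Soddy sphere packings in $\R^3$, Kontorovich \cite{Kon} showed that there are only finitely many.

Most packings are \emph{irrational}, meaning that no dilation makes all the curvatures rational. The familiar gasket built on three equal circles is an example, as its first four curvatures are proportional to $1,1,1,3-2\sqrt3$. In analogy with the Oppenheim and Davenport--Lewis conjectures for quadratic forms, one can ask whether for an irrational packing the distance
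$$\Delta_\cP(x)=\min\{|\kappa-x|:\ \kappa\text{ is a curvature in }\cP\}$$
becomes small as $x\to\infty$. The strongest information we know of that bears on this question is the counting theorem
\begin{equation}\label{e:count}
\#\{\text{spheres in $\cP$ of curvature at most $X$}\}=c_\cP X^{\delta}+O_\cP(X^{\delta-\sigma}).
\end{equation}
Here $c_\cP>0$, the saving $\sigma>0$ depends only on the ambient dimension, and $\delta$ is the dimension of the residual set, so that $\delta\approx1.3057$ for circles and $\delta\approx 2.4739$ for spheres. For circles the main term is due to Kontorovich and Oh \cite{KO} and the power saving to Lee and Oh \cite{LO} and Vinogradov \cite{Vin}. For sphere packings see Kontorovich and Lutsko \cite{KL}. By itself, \eqref{e:count} only gives $\Delta_\cP(x)\ll x^{1-\sigma}$.

Our first result is a real counterpart of the density one theorem of \cite{BK}. It excludes the \emph{Liouville} packings, defined in \S\ref{s:EMM}. These form a set of Hausdorff dimension zero, and no packing with algebraic curvatures is among them.

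\begin{thm}\label{t:main}
Let $\cP$ be a bounded Apollonian circle packing which is irrational and not Liouville. Then for every $\eps>0$,
$$\lim_{X\to\infty}\frac1X\,\bigl|\{x\in[0,X]:\Delta_\cP(x)\le\eps\}\bigr|=1.$$
\end{thm}

Up to similarity, bounded packings in $\R^n$ depend on $n$ real parameters (see \S\ref{s:space}). For a generic parameter the accuracy can be taken polynomially small.

\begin{thm}\label{t:generic}
Let $n\in\{2,3\}$ and $0\le\eta<\delta-1$. There is $c>0$ such that for almost every bounded packing $\cP$ in $\R^n$,
$$\bigl|\{x\in[1,X]:\Delta_\cP(x)>x^{-\eta}\}\bigr|\ll_{\cP,\eta} X^{1-c}.$$
\end{thm}

For sphere packings we can remove the exceptional set.

\begin{thm}\label{t:soddy}
Let $n=3$ and $0\le\eta<\delta/2-1\approx0.237$. For almost every bounded Soddy packing $\cP$ we have $\Delta_\cP(x)\le x^{-\eta}$ for all sufficiently large $x$. In particular, the gaps between consecutive curvatures tend to zero.
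\end{thm}

\begin{rem}
Irrationality is necessary in Theorem \ref{t:main}, since otherwise the curvatures lie in an arithmetic progression. The range in Theorem \ref{t:generic} is best possible up to its endpoint: for $\eta>\delta-1$, \eqref{e:count} shows that $\Delta_\cP(x)\le x^{-\eta}$ holds only on a set of density zero. We expect that $\Delta_\cP(x)\to0$ for every irrational packing. We do not prove this for any circle packing, and Theorem \ref{t:main} leaves the Liouville case open.
\end{rem}

The circles tangent to a fixed circle have curvatures given by a shifted binary quadratic form \cite{GLMWY,Sar}. As in \cite{BF}, we combine many such forms. We control their overlaps using the quantitative Oppenheim theorem in signature $(2,2)$ of Eskin, Margulis and Mozes \cite{EMM}. Theorems \ref{t:generic} and \ref{t:soddy} come from a second moment estimate over the space of packings. This is a transversality argument of the kind used for projections and pinned distances by Kaufman \cite{Kau} and by Peres and Schlag \cite{PS}, with \eqref{e:count} supplying the low frequencies.

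\section{Setup}

\subsection{Space of packings}\label{s:space}
Let $n\in\{2,3\}$. Take $n+2$ disjoint, mutually tangent open balls in $\R^n\cup\{\infty\}$, and repeatedly replace one of them by the other ball tangent to the remaining $n+1$. The balls obtained in this way are disjoint. They form an Apollonian packing if $n=2$ and a Soddy packing if $n=3$. The packing is \emph{bounded} if one of the balls contains $\infty$. That ball is given negative curvature, and the others are called \emph{inner}.

Fix a bounded packing $\cP_0$, and let $\G$ be the group of M\"obius transformations preserving it. We use the following standard facts (see \cite{KO,Kon,KL}). All packings in $\R^n$ are M\"obius images of $\cP_0$. The group $\G$ is geometrically finite, acts transitively on the balls, and has critical exponent $\delta>n-1$. Its limit set is the closure of the union of the boundary spheres. Its cusps are the points of tangency, and they have rank $n-1$. The stabilizer $\G_B$ of a ball $B$ acts as a lattice on $B$ and on the exterior of $B$, each viewed as a model of hyperbolic $n$-space.

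Fix an inner ball $B_0\in\cP_0$. For $z\in B_0$ let $\cP_z$ be the image of $\cP_0$ under the inversion $y\mapsto (y-z)/|y-z|^2$. Every bounded packing is similar to some $\cP_z$, and ``almost every packing'' refers to Lebesgue measure in $z$. An inner ball $B\in\cP_0$ with center $c_B$ and radius $\rho_B$ is sent to a ball of curvature
\begin{equation}\label{e:kappa}
\kappa_z(B)=\frac{|z-c_B|^2-\rho_B^2}{\rho_B}.
\end{equation}

\subsection{Binary forms}
In this subsection $n=2$. Let $C$ be an inner circle of $\cP$, of curvature $a$. Complete it to a quadruple $C,C_1,C_2,C_3$ of mutually tangent circles in $\cP$, with curvatures $a,b,c,d$, and set
$$f_C(u_1,u_2)=(a+b)u_1^2+(d-a-b-c)u_1u_2+(a+c)u_2^2.$$
By Descartes' relation $(d-a-b-c)^2=4(ab+bc+ca)$, this form has discriminant $-4a^2$. It is positive definite, and
\begin{equation}\label{e:area}
\vol\{u\in\R^2:f_C(u)\le s\}=\pi s/a.
\end{equation}
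We call a form \emph{irrational} if it is not proportional to a form with rational coefficients.

\begin{lem}[\cite{GLMWY,Sar}]\label{l:form}
For every primitive $u\in\Z^2$, the number $f_C(u)-a$ is a curvature in $\cP$.
\end{lem}
\begin{proof}
The values of $f_C-a$ at $(1,0),(0,1),(1,1)$ are $b,c,d$. Replacing $C_3$ gives a circle of curvature $d'=2(a+b+c)-d$, that is,
$$(a+d)+(a+d')=2(a+b)+2(a+c).$$
This has the same shape as the identity
$$f_C(u+u')+f_C(u-u')=2f_C(u)+2f_C(u').$$
Hence, by induction, the values of $f_C-a$ at the vertices of any triangle of the Farey tessellation are the curvatures of three circles of $\cP$ forming a quadruple with $C$. Up to sign, every primitive vector is such a vertex.
\end{proof}

\begin{lem}\label{l:irr}
If $\cP$ is irrational, then $f_C$ is irrational for all but at most two inner circles $C$.
\end{lem}
\begin{proof}
In inversive coordinates \cite{LMW}, oriented circles are vectors in Minkowski space $\R^{3,1}$ with $\langle C,C\rangle=1$, and curvature is a linear functional $\kappa$. Distinct circles of $\cP$ satisfy $\langle C,C'\rangle\le-1$, with equality when they are tangent. A quadruple is a basis, and replacement reads $C_3'=2(C+C_1+C_2)-C_3$. So $\cP$ spans a four dimensional $\Q$-vector space $V$, on which $\langle\cdot,\cdot\rangle$ is rational and nondegenerate. Let $R$ be the kernel of $\kappa$ on $V$. Since $\cP$ is irrational, $\dim R\le2$.

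The three vectors $C+C_i$ form a basis of $C^\perp\subseteq V$, and $\kappa$ takes on them the values $f_C(1,0)$, $f_C(0,1)$, $f_C(1,1)$. If $f_C$ is not irrational, it follows that $\dim(R\cap C^\perp)=2$. Thus $\dim R=2$ and $C$ lies in the plane $R^\perp$. But any three distinct circles of $\cP$ are linearly independent, because their Gram determinant is $1+2xyw-x^2-y^2-w^2$ with $x,y,w\le-1$, which is negative.
\end{proof}

\subsection{Forms of signature $(2,2)$}\label{s:EMM}
Following \cite{EMM}, a quadratic form $Q$ is \emph{extremely well approximable} if for every $N$ there are an integral form $Q'$ and a real number $k\ge2$ with $\|Q-Q'/k\|\le k^{-N}$. This property is preserved by scaling and by restriction to a rational subspace. We call a circle packing \emph{Liouville} if one of its forms $f_C$ is both irrational and extremely well approximable.

By Liouville's inequality, this cannot happen when the curvatures are algebraic. Moreover, the extremely well approximable binary forms give a subset of the projective plane of Hausdorff dimension zero, by the usual covering argument. The projective class of $f_C$ determines $[a:b:c:d]$, and hence $z$, as a smooth function. Since there are countably many circles, the set of $z$ for which $\cP_z$ is Liouville has dimension zero.

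We need the following consequence of \cite[Theorem 1.3]{EMM}.

\begin{thm}[Eskin--Margulis--Mozes]\label{t:EMM}
Let $Q$ be a form of signature $(2,2)$ which is not extremely well approximable, let $\Omega$ be the open unit ball of a norm on $\R^4$, and let $I$ be a bounded open interval. Define $\lambda$ by $\vol\{w\in T\Omega:Q(w)\in I\}\sim\lambda|I|T^2$. Then as $T\to\infty$,
$$\#\{w\in\Z^4\cap T\Omega: Q(w)\in I\setminus\{0\}\}\le(\lambda|I|+o(1))T^2,$$
with equality if $0\notin I$.
\end{thm}

\subsection{Local counting}
We return to $n\in\{2,3\}$. The next lemma says that small balls of $\cP_0$ do not cluster.

\begin{lem}\label{l:local}
Let $0<\rho\le r$. Any ball of radius $r$ contains the centers of $O((r/\rho)^\delta)$ inner balls of $\cP_0$ with radius in $[\rho,2\rho]$.
\end{lem}
\begin{proof}
Let $\mu$ be the Patterson--Sullivan measure of $\G$. The limit set is bounded, so we may normalize $\mu$ to satisfy $\mu(\g E)=\int_E|\g'|^\delta d\mu$ with the Euclidean derivative. Since $\delta$ exceeds the rank of every cusp, the global measure formula \cite{Sul,SV} shows that every ball of radius $r$ has measure $O(r^\delta)$.

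Let $D$ be the exterior of $B_0$ in $\R^n\cup\{\infty\}$. We claim that $\G\infty\cap D$ is relatively compact in $D$ modulo $\G_{B_0}$. It suffices to show that this set misses a horoball at each cusp $p$ of $\G_{B_0}$. Let $B_1$ be the ball tangent to $B_0$ at $p$. Choose coordinates in which $p$ is at infinity, $B_0=\{y_n<0\}$ and $B_1=\{y_n>1\}$. The horoballs at $p$ are then the sets $\{y_n>h\}$. The points of our orbit with $y_n>1$ lie in $B_1$, so they form a single orbit of the lattice $\G_{B_1}$. Such an orbit misses a horoball at the cusp $p$, and the claim follows.

Therefore there is $c>0$ such that every inner ball can be written as $B=\g B_0$ with the pole $\g^{-1}\infty$ at distance at least $2c$ from $B_0$. Let $E$ be the $c$-neighborhood of $B_0$, so that $\mu(E)>0$. On $E$ the derivative $|\g'|$ is constant up to a bounded factor, and so it is comparable to $\rho_B$. Hence $\g E$ lies within distance $O(\rho_B)$ of $c_B$, and $\mu(\g E)\gg\rho_B^\delta$.

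As the balls $B$ are disjoint, the sets $\g E$ with $\rho_B\in[\rho,2\rho]$ have bounded overlap. Those we are counting lie in one ball of radius $O(r)$, whose measure is $O(r^\delta)$.
\end{proof}

\subsection{Mean square estimate}
Fix a smooth function $W\ge0$ supported in $[1/4,8]$ and equal to $1$ on $[1/2,4]$. Define
$$F_X(t,z)=\sum_{\kappa}W(\kappa/X)\,\kappa^{it},$$
where $\kappa$ runs over the curvatures in $\cP_z$ with multiplicity.

\begin{lem}\label{l:mean}
Let $\chi\ge0$ be smooth and compactly supported in $B_0$. For $X$ sufficiently large and $|t|\ge1$,
$$\int|F_X(t,z)|^2\chi(z)\,dz\ll_\chi X^{\delta}+X^{2\delta}|t|^{-\delta}.$$
\end{lem}
\begin{proof}
The support of $\chi$ is at positive distance from the complement of $B_0$. By \eqref{e:kappa}, on this support $\kappa_z(B)\asymp1/\rho_B$ for all inner balls $B\ne B_0$. So for large $X$ only inner balls with $\rho_B\asymp1/X$ contribute. By Lemma \ref{l:local} there are $O(X^\delta)$ of these, and $O(1+(rX)^\delta)$ of them have their center in any given ball of radius $r$.

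Let $B\ne B'$ be two such balls, with centers $c,c'$ and radii $\rho,\rho'$, and put $\Phi(z)=\log\kappa_z(B)-\log\kappa_z(B')$. Then
$$\nabla\Phi(z)=\frac{2(z-c)}{|z-c|^2-\rho^2}-\frac{2(z-c')}{|z-c'|^2-\rho'^2}.$$
Since $\rho+\rho'\le|c-c'|$, we have $|\rho^2-\rho'^2|\ll|c-c'|/X$. It follows that $\nabla\Phi$ and each of its derivatives is $O(|c-c'|)$. Comparing with the same expression for $\rho=\rho'=0$ also gives
$$|\nabla\Phi(z)|=\frac{2|c-c'|}{|z-c|\,|z-c'|}+O\Bigl(\frac{|c-c'|}{X}\Bigr)\gg|c-c'|.$$
The derivatives in $z$ of $W(\kappa_z(B)/X)$ are bounded uniformly in $B$ and $X$. Integrating by parts three times, we get
$$\int W\Bigl(\frac{\kappa_z(B)}X\Bigr)W\Bigl(\frac{\kappa_z(B')}X\Bigr)e^{it\Phi(z)}\chi(z)\,dz\ll(1+|t|\,|c-c'|)^{-3},$$
and this holds trivially when $B=B'$. As $\delta<3$, the sum over $B'$ is
$$\ll\sum_{j\ge0}2^{-3j}\bigl(1+(2^jX/|t|)^\delta\bigr)\ll1+(X/|t|)^\delta.$$
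Summing over $B$ finishes the proof.
\end{proof}

\section{Proofs}

We deduce Theorem \ref{t:main} from the fact that the families in Lemma \ref{l:form} are asymptotically not positively correlated. Fix $0<\eps\le1$, and write $\langle g\rangle_X=X^{-1}\int_0^Xg(x)\,dx$. For an inner circle $C$ of curvature $a$, let
$$N_C(x)=\#\{u\in\Z^2\text{ primitive}:\ x\le f_C(u)-a\le x+\eps\},\qquad m_C=\frac{6\eps}{\pi a}.$$

\begin{prop}\label{p:corr}
Let $C,C'$ be inner circles with curvatures $a,a'\ge1$, and assume that $f_C$ is not extremely well approximable. Then as $X\to\infty$,
\begin{enumerate}
\item $\langle N_C\rangle_X\to m_C$;
\item $\limsup\,\langle N_C^2\rangle_X\le20\,m_C$;
\item $\limsup\,\langle N_CN_{C'}\rangle_X\le m_Cm_{C'}$, provided that $|a-a'|>\eps$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (1) follows from \eqref{e:area}, since the primitive vectors have density $6/\pi^2$.

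For the other parts write $f=f_C$, $f'=f_{C'}$ and
$$Q(u,u')=f(u)-f'(u'),\qquad\Omega=\{(u,u'):f(u)<1,\ f'(u')<1\}.$$
The form $Q$ has signature $(2,2)$. It is not extremely well approximable, since its restriction $f$ is not. By \eqref{e:area}, the constant in Theorem \ref{t:EMM} is $\lambda=\pi^2/(aa')$. With $T^2=X+a+a'+1$ and $\tau(y)=\max\{\eps-|y|,0\}$, we have
\begin{equation}\label{e:pairs}
\int_0^XN_CN_{C'}\,dx\le\sum_{\substack{(u,u')\in T\Omega\\ u,u'\text{ primitive}}}\tau\bigl(Q(u,u')-a+a'\bigr).
\end{equation}

Suppose that $C'=C$. By Theorem \ref{t:EMM}, the terms with $Q\ne0$ contribute at most $(2\eps^2\lambda+o(1))X$. For the remaining terms, write $f=\sum_i\theta_ig_i$, with the $g_i$ nonzero rational forms and the $\theta_i$ linearly independent over $\Q$. If $f(u')=f(u)$, then $g_1(u')=g_1(u)$, so $u'$ is a zero of the binary form $f(u)g_1-g_1(u)f$. This form is nonzero because $f$ is irrational. Its zeros lie on at most two lines through the origin, and each of these meets the ellipse $\{f=f(u)\}$ twice. Thus each $u$ has at most four partners $u'$, and the terms with $Q=0$ contribute at most $(4m_C+o(1))X$. Since $2\eps^2\lambda\le(\pi^3/3)m_C$, part (2) follows.

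Now suppose that $|a-a'|>\eps$, so that $\tau(\,\cdot-a+a')$ vanishes near $0$. For positive integers $k,k'$, the form $Q(ku,k'u')$ is again not extremely well approximable. Apply Theorem \ref{t:EMM} to this form, approximating $\tau$ by step functions. This gives
$$\sum_{(u,u')\in(k\Z^2\times k'\Z^2)\cap T\Omega}\tau\bigl(Q(u,u')-a+a'\bigr)\sim\frac{\lambda\eps^2}{(kk')^2}\,X.$$
Fix $P\ge2$, and enlarge the sum in \eqref{e:pairs} to all pairs in which neither $u$ nor $u'$ is divisible by a prime $p\le P$. Inclusion--exclusion involves only finitely many pairs $k,k'$, so
$$\limsup_{X\to\infty}\,\langle N_CN_{C'}\rangle_X\le\lambda\eps^2\prod_{p\le P}(1-p^{-2})^2.$$
As $P\to\infty$ the right side tends to $m_Cm_{C'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We may assume that $\eps\le1$. Since $\cP$ is irrational and not Liouville, Lemma \ref{l:irr} shows that at most two of the forms $f_C$ are extremely well approximable. So Proposition \ref{p:corr} applies to all but finitely many circles.

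Take one such circle $C$. By parts (1) and (2) and the Cauchy--Schwarz inequality, the set $\{x:N_C(x)>0\}$ has positive lower density. By Lemma \ref{l:form}, the set of $l\in\mathbb N$ for which $[l,l+1)$ contains a curvature then has positive lower density too. Hence the sum of $1/l$ over either its even or its odd elements diverges. We may therefore choose circles $C^{(1)},C^{(2)},\dots$, to each of which Proposition \ref{p:corr} applies, whose curvatures satisfy
$$|a_i-a_j|>1\quad(i\ne j),\qquad\sum_j\frac1{a_j}=\infty.$$

Fix $J$, and put $S=\sum_{j\le J}N_{C^{(j)}}$ and $m=\sum_{j\le J}m_{C^{(j)}}$. The proposition gives $\langle S\rangle_X\to m$ and $\limsup\,\langle S^2\rangle_X\le m^2+20m$. If $\Delta_\cP(x)>\eps$, then $S(x)=0$ by Lemma \ref{l:form}. Consequently
$$\limsup_{X\to\infty}\frac1X\bigl|\{x\in[0,X]:\Delta_\cP(x)>\eps\}\bigr|\le\limsup_{X\to\infty}\frac{\langle(S-m)^2\rangle_X}{m^2}\le\frac{20}{m}.$$
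Since $m\to\infty$ with $J$, the left side is zero.
\end{proof}

We turn to generic packings. Fix a smooth function $\psi\ge0$ supported in $[-1,1]$ with integral $1$, and let $\hat\psi(t)=\int\psi(y)e^{-ity}dy$. For $0<h\le1/2$ put $t_0=X^{\sigma/3}$ and
$$E_{X,h}(s,z)=\frac1{2\pi}\int_{|t|>t_0}F_X(t,z)\hat\psi(ht)e^{-its}\,dt.$$
The next proposition shows that a gap in the curvatures forces $E_{X,h}$ to be large, and that this is rare. Norms are taken in the variable $s$.

\begin{prop}\label{p:gap}
Let $z\in B_0$, and let $X$ be sufficiently large in terms of $z$. If $x\in[X,2X]$ and $\Delta_{\cP_z}(x)>4hX$, then
\begin{equation}\label{e:large}
|E_{X,h}(\log x,z)|\gg_zX^\delta.
\end{equation}
Moreover, for $\chi$ as in Lemma \ref{l:mean} and $X$ sufficiently large,
\begin{equation}\label{e:L2}
X^{-2\delta}\int\|E_{X,h}(\cdot,z)\|_2^2\,\chi(z)\,dz\ll_\chi t_0^{1-\delta}+\frac1{hX^\delta},
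\end{equation}
and if $n=3$ then also
\begin{equation}\label{e:Linf}
X^{-2\delta}\int\|E_{X,h}(\cdot,z)\|_\infty^2\,\chi(z)\,dz\ll_\chi t_0^{2-\delta}+\frac1{h^2X^\delta}.
\end{equation}
\end{prop}
\begin{proof}
By Fourier inversion,
$$G(s):=\frac1h\sum_\kappa W\Bigl(\frac\kappa X\Bigr)\psi\Bigl(\frac{\log\kappa-s}h\Bigr)=\frac1{2\pi}\int_\R F_X(t,z)\hat\psi(ht)e^{-its}\,dt.$$
Let $F^*$ and $G^*$ be obtained from $F_X$ and $G$ on replacing the sum over $\kappa$ by integration against $c_{\cP_z}\delta\kappa^{\delta-1}d\kappa$. They are related by the same formula. Integration by parts and \eqref{e:count} give
$$F^*(t)\ll_z\frac{X^\delta}{(1+|t|)^2},\qquad F_X(t,z)-F^*(t)\ll_z(1+|t|)X^{\delta-\sigma}.$$
Using the first bound for $|t|>t_0$ and the second for $|t|\le t_0$, we obtain
$$G(s)=G^*(s)+E_{X,h}(s,z)+O_z(X^{\delta-\sigma/3}),$$
uniformly in $s$ and $h$. For $x\in[X,2X]$ we have $G^*(\log x)\gg_zX^\delta$. If $\Delta_{\cP_z}(x)>4hX$, then no positive curvature satisfies $|\log(\kappa/x)|\le h$, so $G(\log x)=0$. This proves \eqref{e:large}.

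By Plancherel's theorem and Lemma \ref{l:mean}, the integral in \eqref{e:L2} is
$$\ll\int_{|t|>t_0}\bigl(X^\delta+X^{2\delta}|t|^{-\delta}\bigr)|\hat\psi(ht)|^2dt\ll\frac{X^\delta}h+X^{2\delta}t_0^{1-\delta},$$
as $\delta>1$. When $n=3$ we have $\delta>2$. By Minkowski's integral inequality and Lemma \ref{l:mean}, the square root of the integral in \eqref{e:Linf} is then
\[
\ll\int_{|t|>t_0}\bigl(X^{\delta/2}+X^{\delta}|t|^{-\delta/2}\bigr)|\hat\psi(ht)|\,dt\ll\frac{X^{\delta/2}}h+X^{\delta}t_0^{1-\delta/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:generic}]
Choose $\eta<\eta'<\delta-1$. Let $X$ run over the powers of $2$, and take $h=X^{-1-\eta'}$. The right side of \eqref{e:L2} is $O(X^{-2c})$ for some $c\in(0,1)$ depending only on $n$ and $\eta'$. Multiply by $X^c$ and sum over $X$, and let $\chi$ run through a countable family whose positivity sets cover $B_0$. It follows that for almost every $z$,
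$$\|E_{X,h}(\cdot,z)\|_2^2\ll_zX^{2\delta-c}.$$
By \eqref{e:large} and Chebyshev's inequality, the set of $x\in[X,2X]$ with $\Delta_{\cP_z}(x)>4X^{-\eta'}$ has measure $O_z(X^{1-c})$. Summing over dyadic intervals, we see that $\Delta_{\cP_z}(x)\ll x^{-\eta'}$ on $[1,Y]$ outside a set of measure $O_z(Y^{1-c})$. As $\eta'>\eta$, the theorem follows for $\cP_z$ and for every packing similar to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:soddy}]
Choose $\eta<\eta'<\delta/2-1$, and again take $h=X^{-1-\eta'}$ with $X$ a power of $2$. The right side of \eqref{e:Linf} is summable over $X$. Hence $\|E_{X,h}(\cdot,z)\|_\infty=o(X^\delta)$ for almost every $z$. For such $z$ and all large $X$, \eqref{e:large} shows that $\Delta_{\cP_z}(x)\le4X^{-\eta'}$ for every $x\in[X,2X]$. As $\eta'>\eta$, every packing similar to $\cP_z$ satisfies $\Delta_\cP(x)\le x^{-\eta}$ for all large $x$.
\end{proof}

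\end{document}
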